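\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\nri}{n\rightarrow\infty}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{tr}

\title[Universality for periodic Verblunsky coefficients]{A Short Proof of Universality for OPUC with Periodic Verblunsky Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Simanek's universality theorem for perturbations of a measure on the unit circle with periodic Verblunsky coefficients.  One determinant calculation gives the sine kernel at every interior point of a band, closed gaps included.  One Riemann sum gives both Bessel kernels at the band edges.  One Hilbert space identity then carries these limits over to the perturbed measure, directly for complex arguments.
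\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\mu$ be a probability measure on $\partial\bbD$ with infinite support, let $\{\varphi_n\}_{n\geq0}$ be its orthonormal polynomials, and put $\varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}$.  The Verblunsky coefficients $\alpha_n\in\bbD$ of $\mu$ are the parameters in the Szeg\H{o} recursion
\begin{equation}\label{szego}
\rho_n\varphi_{n+1}=z\varphi_n-\bar\alpha_n\varphi_n^*,\qquad
\rho_n\varphi_{n+1}^*=\varphi_n^*-\alpha_nz\varphi_n,
\end{equation}
where $\rho_n=\sqrt{1-|\alpha_n|^2}$ and $\varphi_0=1$.  Changing the sign of every $\alpha_n$ produces the second kind polynomials $\psi_n$.

Throughout the paper $\alpha_{n+p}=\alpha_n$ for all $n$, with $p$ even.  The \textit{discriminant}
\[
\Delta(z)=\frac{\varphi_p(z)+\varphi_p^*(z)+\psi_p(z)+\psi_p^*(z)}{2z^{p/2}}
\]
is real on the circle, and by \cite[Theorems 11.1.1 and 11.1.2]{OPUC2} the absolutely continuous part of $\mu$ satisfies
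\begin{equation}\label{bands}
\supp(\mu_{ac})=\{z\in\partial\bbD:|\Delta(z)|\leq2\}.
\end{equation}
The components of this set are the \textit{bands}.  An interior point of a band at which $|\Delta|=2$ is a \textit{closed gap}, and a zero of $\varphi_p-\varphi_p^*$ is a \textit{resonance}.  As in \cite{Sim}, we write
\begin{equation}\label{vw}
W(x)=\frac{d}{dx}\Delta(e^{ix}),\qquad V(x)=\frac{|W(x)|}{p\sqrt{4-\Delta(e^{ix})^2}}.
\end{equation}
At a closed gap $V$ is defined by continuity (see Lemma \ref{smooth}).  With this normalization $V\equiv1/2$ for Lebesgue measure.

Simanek \cite[Theorem 3.1]{Sim} found the scaling limits of the polynomial reproducing kernels for a class of perturbations of $\mu$, both inside the bands and at their edges.  His argument treats four types of points separately and uses universality theorems on the real line for two of them.  It needs further lemmas to obtain normal families and to pass from the degrees $kp-1$ to all degrees.  The perturbation is then handled, in outline, by combining a theorem of Bourgade with Stahl--Totik regularity and asymptotics of Christoffel functions.

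Our purpose is to prove the whole theorem without this apparatus.  The only facts about orthogonal polynomials that we quote are \eqref{szego}, \eqref{bands}, and the Christoffel--Darboux formula.  There are three simplifications.  First, in suitable coordinates a closed gap looks like any other interior point, so the interior is a single case.  Second, at an edge we sum the series that defines the kernel.  A resonance then merely replaces a sine by a cosine, and all degrees and all complex arguments are covered at once.  Third, we estimate the perturbed kernel directly in norm, so nothing has to be known beforehand about its diagonal.

Section \ref{periodic} contains what we need about the transfer matrix.  The theorem is stated and proved in Section \ref{universality}, and Section \ref{simple} records some by-products.

\section{Periodic Verblunsky Coefficients}\label{periodic}

We work with the variable $x\in\bbC$, where $z=e^{ix}$.  Set
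\[
\one=\begin{pmatrix}1\\1\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
u_n(x)=e^{-inx/2}\begin{pmatrix}\varphi_n(e^{ix})\\ \varphi_n^*(e^{ix})\end{pmatrix}.
\]
For real $x$ the entries of $u_n(x)$ are complex conjugates of each other.  The recursion \eqref{szego} reads $u_{n+1}=T_nu_n$, $u_0=\one$, where
\[
T_n(x)=\frac1{\rho_n}\begin{pmatrix}1&-\bar\alpha_n\\-\alpha_n&1\end{pmatrix}e^{ix\Sigma/2},\qquad\det T_n=1.
\]
Let $M_0=I$, $M_s=T_{s-1}\cdots T_0$, and $M=M_p$.  Changing the sign of $\alpha_n$ conjugates $T_n$ by $\Sigma$, so $M\Sigma\one=z^{-p/2}(\psi_p,-\psi_p^*)^t$.  Together with $M\one=u_p$, this gives $\tr M(x)=\Delta(e^{ix})$.  We split off the trace:
\[
M=DI+N,\qquad D(x)=\tfrac12\Delta(e^{ix}),\qquad \tr N=0.
\]
Then $\det N=1-D^2$ and $N^2=(D^2-1)I$.

\begin{lemma}\label{power}
If $\cos\tau=D(x)$ and $j=kp+s$ with $0\leq s<p$, then
\begin{equation}\label{moivre}
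u_j(x)=M_s(x)\left(\cos(k\tau)\,I+\frac{\sin(k\tau)}{\sin\tau}\,N(x)\right)\one,
\end{equation}
where the quotient is understood as a limit if $\sin\tau=0$.  In particular, $|\varphi_j|\leq C(j+1)$ on the bands, for a constant $C$ independent of $j$.
\end{lemma}

\begin{proof}
By periodicity $u_j=M_sM^k\one$.  Since $N^2=-(\sin^2\tau)I$, the addition formulas and induction on $k$ show that $M^k$ is the matrix in parentheses.  On the bands $\tau$ is real, and hence $|\sin(k\tau)/\sin\tau|\leq k$.
\end{proof}

\noindent\textit{Remark.}  This classical expression for the powers of a $2\times2$ matrix is also the starting point of \cite{SimGeron,Sim}, where it is written with Chebyshev polynomials.

\smallskip

The next lemma is what allows us to ignore closed gaps.  Its content is standard in Floquet theory (compare \cite[Chapter 11]{OPUC2}), but we include a proof.

\begin{lemma}\label{smooth}
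Let $e^{i\theta}$ be an interior point of a band.  Near $\theta$ there are an analytic function $\tau$, real for real $x$, and an analytic matrix function $Q$ such that
\[
M=(\cos\tau)I+(\sin\tau)Q,\qquad \tr Q=0,\qquad Q^2=-I,\qquad |\tau'(\theta)|=pV(\theta).
\]
\end{lemma}

\begin{proof}
It is enough to find a square root $S$ of $1-D^2$ that is analytic near $\theta$ and real for real $x$, and for which $Q=N/S$ is analytic.  Indeed, we can then define $\tau$ by $e^{i\tau}=D+iS$, so that $\cos\tau=D$ and $\sin\tau=S$.  Differentiating gives $W/2=-S\tau'$.  Thus $|\tau'|=pV$ at real points where $S\neq0$, and at $\theta$ by continuity.

If $|D(\theta)|<1$, the existence of $S$ is clear.  Suppose that $|D(\theta)|=1$.  Then $D^2$ has a local maximum at $\theta$, so $D'(\theta)=0$ and $N'(\theta)=M'(\theta)$.  For real $x$, each $T_j$, and hence each $M_j$, has the form $\left(\begin{smallmatrix}c&d\\ \bar d&\bar c\end{smallmatrix}\right)$ with determinant $1$.  Therefore $M_j^{-1}\Sigma=\Sigma M_j^\dagger$, where $\dagger$ denotes the adjoint.  From $T_j'=\frac i2T_j\Sigma$ we get
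\[
M'=\frac i2M\sum_{j=0}^{p-1}M_j^{-1}\Sigma M_j=\frac i2M\Sigma\sum_{j=0}^{p-1}M_j^\dagger M_j.
\]
The last sum is positive definite, so $\det M'>0$.

For real $x$ write $N=\left(\begin{smallmatrix}ih&\beta\\ \bar\beta&-ih\end{smallmatrix}\right)$ with $h$ real.  The function $h^2-|\beta|^2=1-D^2$ and its derivative vanish at $\theta$, while $\det N'(\theta)>0$.  So at $\theta$ we have
\[
|h|=|\beta|,\qquad hh'=\Real(\bar\beta\beta'),\qquad |h'|>|\beta'|.
\]
The first two relations give $|h||h'|\leq|h||\beta'|$, and the third then forces $h=\beta=0$.  Hence $N(\theta)=0$ and
\[
1-D(x)^2=\det N(x)=(x-\theta)^2\det M'(\theta)+O(|x-\theta|^3).
\]
This function has an analytic square root $S$ that is real for real $x$ and has a simple zero at $\theta$.  Since $N(\theta)=0$, the quotient $N/S$ is analytic.
\end{proof}

\section{Universality}\label{universality}

The kernel
\[
K_n(z,\xi;\mu)=\sum_{j=0}^n\varphi_j(z)\overline{\varphi_j(\xi)}
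\]
reproduces polynomials of degree at most $n$ in $L^2(\mu)$.  We use the same notation for other measures, and we omit the measure when it is $\mu$.

Lubinsky \cite{Lub} introduced the strategy of computing the scaling limit of $K_n$ for a model measure and transferring it to other measures.  It was applied to the circle in \cite{LeviLub}, to an arc in \cite{LubNg,SimGeron}, and to general subsets of the line in \cite{Totik,Danka}.  More recent results rely on canonical systems and de Branges spaces.  Eichinger, Luki\'c, and Simanek \cite{ELS} derive the sine kernel, on the line and on the circle, from a purely local condition.  Eichinger, Luki\'c, and Woracek \cite{ELW} give necessary and sufficient conditions on the line that also cover hard edges.  Those theorems are far more general than the one below.  Their scale is expressed through the diagonal of the kernel, whose growth has to be determined separately in order to reach the explicit scales $n^{-1}$ and $n^{-2}$.  We use none of these results.

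Let $\sinc x=(\sin x)/x$.  With $J_\nu$ the Bessel function of the first kind, let $\bbJ_\nu^*$ be the entire function on $\bbC^2$ given for $A\neq B$ by
\[
\bbJ_\nu^*(A,B)=\frac{J_\nu(\sqrt A)\sqrt BJ_\nu'(\sqrt B)-J_\nu(\sqrt B)\sqrt AJ_\nu'(\sqrt A)}{2A^{\nu/2}B^{\nu/2}(A-B)}.
\]
The following is \cite[Theorem 3.1]{Sim}.

\begin{theorem}[Simanek]\label{main}
Let $\mu^*=w\mu+\mu_0$, where $w$ is a positive continuous function on $\supp(\mu)$ and $\mu_0$ is a finite positive measure, possibly zero, with $\supp(\mu_0)\subseteq\supp(\mu_{ac})$.  Let $\zeta=e^{i\theta}\notin\supp(\mu_0)$.  The following limits hold uniformly for $(a,b)$ in compact subsets of $\bbC^2$.
\begin{itemize}
\item[i)] If $\zeta$ lies in the interior of a band, then
\[
\lim_{\nri}\frac{K_n(e^{i(\theta+a/n)},e^{i(\theta+b/n)};\mu^*)}{K_n(\zeta,\zeta;\mu^*)}=e^{i\frac{a-\bar b}2}\sinc\big(V(\theta)(a-\bar b)\big).
\]
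\item[ii)] If $\zeta$ is a band edge with $\Delta(\zeta)=2$ and is not a resonance, then
\begin{equation}\label{edgelimit}
\lim_{\nri}\frac{K_n(e^{i(\theta-a/n^2)},e^{i(\theta-b/n^2)};\mu^*)}{K_n(\zeta,\zeta;\mu^*)}=\frac{\bbJ_\nu^*\left(\frac{W(\theta)a}{p^2},\frac{W(\theta)\bar b}{p^2}\right)}{\bbJ_\nu^*(0,0)}
\end{equation}
with $\nu=1/2$.
\item[iii)] If $\zeta$ is a band edge with $\Delta(\zeta)=2$ and is a resonance, then \eqref{edgelimit} holds with $\nu=-1/2$.
\end{itemize}
\end{theorem}

\noindent\textit{Remark.}  Mass points of $\mu$ outside the bands are allowed and will need no special attention.

\smallskip

Put $z_n(a)=e^{i(\theta+a\sigma_n)}$, where $\sigma_n=1/n$ in part (i) and $\sigma_n=-1/n^2$ in parts (ii) and (iii).  Let $L(a,b)$ be the limit asserted in the theorem, so that $L$ is continuous and $L(0,0)=1$.  We first prove that there are constants $\kappa,\gamma>0$ for which
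\begin{equation}\label{model}
n^{-\gamma}K_n(z_n(a),z_n(b);\mu)=\kappa L(a,b)+O(1/n).
\end{equation}
Afterwards we pass from $\mu$ to $\mu^*$.  All error terms are uniform for $a$ and $b$ in compact subsets of $\bbC$.

\subsection{Case 1: $\zeta$ is an interior point}\label{bulk}

The Christoffel--Darboux formula \cite[Theorem 2.2.7]{OPUC1} says that
\[
(1-z\bar\xi)K_n(z,\xi)=\varphi_{n+1}^*(z)\overline{\varphi_{n+1}^*(\xi)}-\varphi_{n+1}(z)\overline{\varphi_{n+1}(\xi)}.
\]
Let $[u,v]$ denote the determinant of the matrix with columns $u$ and $v$.  For $z=e^{ix}$ and $\xi=e^{i\bar y}$, the formula becomes
\begin{equation}\label{cd}
(e^{i(x-y)}-1)K_n(e^{ix},e^{i\bar y})=e^{i(n+1)(x-y)/2}\,[u_{n+1}(x),u_{n+1}(y)].
\end{equation}
Take $x=\theta+a/n$ and $y=\theta+\bar b/n$, and write $n+1=kp+s$ with $0\leq s<p$.  Let $\tau$ and $Q$ be as in Lemma \ref{smooth}, and put $Q_0=Q(\theta)$.  Then
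\[
k\tau(x)=k\tau(\theta)+a\tau'(\theta)/p+O(1/n).
\]
Since $\tau(\theta)$ is real, $\cos(k\tau(x))$ and $\sin(k\tau(x))$ are bounded.  We may therefore replace $M_s(x)$ and $N(x)/\sin\tau(x)=Q(x)$ in \eqref{moivre} by their values at $\theta$, at a cost of $O(1/n)$.  As $e^{tQ_0}=(\cos t)I+(\sin t)Q_0$, we obtain
\[
u_{n+1}(x)=M_s(\theta)e^{k\tau(x)Q_0}\one+O(1/n),
\]
and likewise at $y$.  The matrices $M_s(\theta)$ and $e^{tQ_0}$ have determinant $1$, so
\begin{align*}
[u_{n+1}(x),u_{n+1}(y)]&=[\one,e^{k(\tau(y)-\tau(x))Q_0}\one]+O(1/n)\\
&=[\one,Q_0\one]\sin\big(\tau'(\theta)(\bar b-a)/p\big)+O(1/n).
\end{align*}
Substitute this into \eqref{cd} and recall that $|\tau'(\theta)|=pV(\theta)$.  With the constant $\kappa=i[\one,Q_0\one]\tau'(\theta)/p$, the result is
\[
(a-\bar b)\left(n^{-1}K_n(z_n(a),z_n(b))-\kappa L(a,b)\right)=O(1/n).
\]
The second factor is entire in $a$.  For $|b|\leq R$ it is $O(1/n)$ on the circle $|a|=R+1$, and hence inside that circle by the maximum principle.  This is \eqref{model} with $\gamma=1$.

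It remains to see that $\kappa>0$.  For $j=kp+s$ we have $\one=e^{-k\tau(\theta)Q_0}M_s(\theta)^{-1}u_j(\theta)$, and these matrices are bounded in $j$.  Thus $\|u_j(\theta)\|^2=2|\varphi_j(\zeta)|^2$ is bounded away from zero, and $\kappa=\lim n^{-1}K_n(\zeta,\zeta)>0$.

\subsection{Case 2: $\zeta$ is a band edge}\label{edge}

Now $D(\theta)=1$, so $N(\theta)\one=u_p(\theta)-\one$.  By definition, $\zeta$ is a resonance exactly when $u_p(\theta)=M(\theta)\one$ is a multiple of $\one$.  The only eigenvalue of $M(\theta)$ is $1$, and therefore
\begin{equation}\label{res}
\zeta\text{ is a resonance}\quad\Longleftrightarrow\quad N(\theta)\one=0.
\end{equation}

Consider the two functions
\[
f_{-1/2}(t,A)=\cos(t\sqrt A),\qquad f_{1/2}(t,A)=t\sinc(t\sqrt A),
\]
which are entire in $t$ and $A$.  The elementary formulas for $J_{\pm1/2}$ say that $f_\nu(t,A)=\sqrt{\pi t/2}\,A^{-\nu/2}J_\nu(t\sqrt A)$.  Both functions solve $\partial_t^2f=-Af$.  So $(A-B)f_\nu(t,A)f_\nu(t,B)$ is the derivative of the Wronskian of $f_\nu(\cdot,A)$ and $f_\nu(\cdot,B)$, and this Wronskian vanishes at $t=0$.  Evaluating it at $t=1$ gives Lommel's integral
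\begin{equation}\label{lommel}
\int_0^1f_\nu(t,A)f_\nu(t,B)\,dt=\pi\,\bbJ_\nu^*(A,B),\qquad\nu=\pm\tfrac12.
\end{equation}
In particular, $\bbJ_\nu^*(0,0)>0$.

Let $x=\theta-a/n^2$ and $A=W(\theta)a/p^2$, so that $D(x)=1-p^2A/(2n^2)+O(n^{-4})$.  Near $0$, $\cos\tau$ is an invertible analytic function of $\tau^2$.  Hence we can solve $\cos\tau=D(x)$ with $\tau^2=p^2A/n^2+O(n^{-4})$.  Let $j=kp+s\leq n$ with $0\leq s<p$, and put $t=j/n$.  Then $kp/n=t+O(1/n)$ and $(k\tau)^2=t^2A+O(1/n)$, uniformly in $j$.  Because $\cos$ and $\sinc$ are even entire functions, it follows that
\begin{align*}
\cos(k\tau)&=f_{-1/2}(t,A)+O(1/n),\\
\frac{\sin(k\tau)}{\sin\tau}=k\,\frac{\sinc(k\tau)}{\sinc\tau}&=\frac np\left(f_{1/2}(t,A)+O(1/n)\right).
\end{align*}

We insert these into \eqref{moivre} and use \eqref{res}.  If $\zeta$ is not a resonance, the second term dominates, and we set $\nu=1/2$ and $v=N(\theta)\one/p$.  If $\zeta$ is a resonance, then $N(x)\one=O(n^{-2})$, so the second term is $O(1/n)$, and we set $\nu=-1/2$ and $v=\one$.  Since $e^{ijx/2}=e^{ij\theta/2}(1+O(1/n))$, in both cases we obtain the Mehler--Heine type formula
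\[
\varphi_j(z_n(a))=n^{\nu+1/2}e^{ij\theta/2}\big(c_sf_\nu(j/n,A)+O(1/n)\big),\qquad0\leq j\leq n,
\]
where $c_s$ is the first entry of $M_s(\theta)v$.  The vector $v$ is nonzero and its entries are complex conjugates, so $c_0\neq0$.

Multiply by the conjugate of the same formula at $b$ and sum over $j$.  Each residue class modulo $p$ contributes a Riemann sum of mesh $p/n$.  With $B=W(\theta)\bar b/p^2$ we find
\[
n^{-2\nu-2}K_n(z_n(a),z_n(b))=\frac1p\sum_{s=0}^{p-1}|c_s|^2\int_0^1f_\nu(t,A)f_\nu(t,B)\,dt+O(1/n).
\]
By \eqref{lommel}, this is \eqref{model} with $\gamma=2\nu+2$ and $\kappa>0$.

\subsection{The General Case}\label{general}

Theorem \ref{main} follows from the next result on dividing by its instance $a=b=0$.

\begin{prop}\label{transfer}
Under the hypotheses of Theorem \ref{main}, and with $\kappa$ and $\gamma$ as in \eqref{model},
\[
\lim_{\nri}n^{-\gamma}K_n(z_n(a),z_n(b);\mu^*)=\frac{\kappa}{w(\zeta)}L(a,b)
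\]
uniformly on compact subsets of $\bbC^2$.
\end{prop}

\noindent\textit{Remark.}  The closest earlier statement that we know is Bourgade's comparison theorem \cite[Theorem 3.10]{Bourgade}, in the form quoted in \cite{SimGeron}, which concerns real $a$ and $b$.  Comparing two kernels in $L^2$ is Lubinsky's idea \cite{Lub}, and multiplying by a peaking polynomial of small degree is a familiar way to localize Christoffel functions (see \cite{MNT,Lub}).  The proof below merges these two steps by showing that one polynomial is close in norm to both kernels.

\begin{proof}
Multiplying $\mu^*$ by a constant divides its kernel by that constant, so we may assume $w(\zeta)=1$.  Let $m=\lfloor\sqrt n\rfloor$, $\ell=n-m$, and $\xi=z_n(b)$.  We consider three polynomials of degree at most $n$:
\[
g=K_n(\cdot,\xi;\mu),\qquad \tilde g=K_n(\cdot,\xi;\mu^*),\qquad P=q^mK_\ell(\cdot,\xi;\mu),
\]
where $q(z)=(1+\bar\zeta z)/2$.  Note that $|q|<1$ on $\partial\bbD\setminus\{\zeta\}$ and that $q(\xi)^m=(1+O(1/n))^m\rightarrow1$.  Moreover $\xi=z_\ell(b\sigma_n/\sigma_\ell)$ and $\sigma_n/\sigma_\ell\rightarrow1$, so \eqref{model} shows that $K_n(\xi,\xi)$ and $K_\ell(\xi,\xi)$ are both $n^\gamma(\kappa L(b,b)+o(1))$.

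We claim that
\begin{equation}\label{three}
\|g-P\|_\mu+\|(w-1)P\|_\mu+\|P\|_{\mu_0}=o(n^{\gamma/2}),
\end{equation}
where the subscripts indicate $L^2$ norms.  For the first term, the reproducing property and the bound $\|P\|_\mu^2\leq K_\ell(\xi,\xi)$ give
\[
\|g-P\|_\mu^2\leq K_n(\xi,\xi)-2\Real\big(q(\xi)^m\big)K_\ell(\xi,\xi)+K_\ell(\xi,\xi)=o(n^\gamma).
\]
The second term is at most $K_\ell(\xi,\xi)^{1/2}\sup_{\supp(\mu)}|w-1||q|^m$.  The supremum tends to $0$, because $w-1$ is small near $\zeta$ and $q^m\rightarrow0$ uniformly away from $\zeta$.  For the third term, let $z\in\supp(\mu_0)$.  Then $|q(z)|\leq r$ for a fixed $r<1$, and $K_\ell(z,z)=O(n^3)$ uniformly in $z$ by Lemma \ref{power}.  Hence
\[
|P(z)|^2\leq r^{2m}K_\ell(z,z)K_\ell(\xi,\xi)=O(r^{2m}n^{3+\gamma})=o(1).
\]
This proves \eqref{three}.

Now let $f=\tilde g-P$.  Each of $\langle f,\tilde g\rangle_{\mu^*}$ and $\langle f,g\rangle_\mu$ equals $f(\xi)$, and therefore
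\begin{equation}\label{key}
\|f\|_{\mu^*}^2=\langle f,g-P\rangle_\mu-\langle f,(w-1)P\rangle_\mu-\langle f,P\rangle_{\mu_0}.
\end{equation}
We have $\|f\|_{\mu_0}\leq\|f\|_{\mu^*}$ and $\|f\|_\mu\leq(\inf w)^{-1/2}\|f\|_{\mu^*}$, where $\inf w>0$ because $\supp(\mu)$ is compact.  Applying the Cauchy--Schwarz inequality to \eqref{key} and using \eqref{three}, we get $\|f\|_{\mu^*}=o(n^{\gamma/2})$.  Consequently
\[
\|\tilde g-g\|_\mu\leq\|f\|_\mu+\|P-g\|_\mu=o(n^{\gamma/2}).
\]
Finally, $\tilde g-g$ has degree at most $n$, so at $z=z_n(a)$ we have
\[
|\tilde g(z)-g(z)|\leq K_n(z,z)^{1/2}\|\tilde g-g\|_\mu=o(n^\gamma).
\]
In view of \eqref{model}, this proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\section{Simple Consequences of the Proof}\label{simple}

The same calculations give slightly more than was stated.

\begin{corollary}
\begin{itemize}
\item[(a)] For $\mu^*=\mu$, the error in each limit of Theorem \ref{main} is $O(1/n)$.
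\item[(b)] Parts (ii) and (iii) hold at band edges with $\Delta(\zeta)=-2$, with $-W(\theta)$ in place of $W(\theta)$.
\item[(c)] The theorem remains true if $w$ is a Borel function on $\supp(\mu)$ that lies between two positive constants and is continuous at $\zeta$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{model}.  For (b), repeat Section \ref{edge} with $-M$ in place of $M$.  This changes the sign of $W$ and multiplies $u_{kp+s}$ by $(-1)^k$, a factor that cancels in the kernel.  For (c), observe that the proof of Proposition \ref{transfer} uses no other properties of $w$.
\end{proof}

\end{document}
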